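\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\PJ}{P_e^{\mathrm{IMJP}}}
\newcommand{\PML}{P_e^{\mathrm{ML}}}
\newcommand{\PSC}{P_e^{\mathrm{SC}}}

\begin{document}
\title{A Short Proof of the Shuval--Tal Lower Bound on the
Probability of Error of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Successive-cancellation decoding of a polar code fails as soon as one
information bit is decided wrongly, and errors on different bits are
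dependent. For any binary-input memoryless symmetric channel, Shuval and
Tal showed how to lower-bound the probability that at least one of two
given bits is in error, using a table whose size does not depend on the
block length. We give a short, self-contained proof of this result. We
keep the joint channel of the two bits intact and let a genie append
three hints to its outputs after each polarization step. The lower bound
is then immediate, and Bayes' rule shows that it can be computed from a
small table. The bound and the table size are those of Shuval and Tal.
The proof uses neither joint degrading channels nor symmetrization, and
it extends to asymmetric channels with uniform inputs.
\end{abstract}

\section{Introduction}
\IEEEPARstart{P}{olar} codes~\cite{Arikan} reach the capacity of every
binary-input memoryless symmetric (BMS) channel under
successive-cancellation (SC) decoding. Their probability of error can be
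bounded from above by looking at one bit at a time. Good lower bounds
call for pairs of bits, and Shuval and Tal~\cite{ST} showed how to
compute such bounds. This paper gives a simpler proof of their result.

We write bits as signs $\pm1$, so that addition modulo $2$ becomes
multiplication. A channel is identified with a pair $(X,O)$, consisting
of a uniform input and the resulting output. If $(X',O')$ is an
independent copy, the two polar transforms are
\begin{equation}\label{eq:polar}
\begin{split}
(X,O)^-&=\bigl(XX',\,(O,O')\bigr),\\
(X,O)^+&=\bigl(X',\,(O,O',XX')\bigr).
\end{split}
\end{equation}
Let $N=2^n$ and $1\le a\le N$. Write $a-1$ in binary as
$\alpha_1\cdots\alpha_n$, most significant digit first, with `$-$' for
$0$ and `$+$' for $1$. Applying these transforms in order to a channel
$W$ gives the synthetic channel $W_a$. Its input is the encoder input
$u_a$, and its output consists of the received word and
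$u_1,\dots,u_{a-1}$. As in~\cite{ST}, all encoder inputs are independent
and uniform.

Let $\Err_a$ be the event that the maximum-likelihood (ML) decision on
$W_a$ is wrong, and let $\mathcal A$ be the non-frozen set. Up to and
including its first mistake, the SC decoder makes exactly these
decisions. Its probability of error is therefore
$\PSC(W)=\Prob{\bigcup_{a\in\mathcal A}\Err_a}$. This is at least
$\max_{a\in\mathcal A}\Prob{\Err_a}$, the \emph{trivial bound}. For any
$\mathcal S\subseteq\mathcal A$, Bonferroni's inequality gives
\begin{equation}\label{eq:bonf}
\PSC(W)\ge\sum_{a\in\mathcal S}\Prob{\Err_a}
-\sum_{\substack{a,b\in\mathcal S\\ a<b}}\Prob{\Err_a\cap\Err_b}.
\end{equation}
To use~\eqref{eq:bonf} one needs lower bounds on
$\Prob{\Err_a\cup\Err_b}$, although the output alphabets involved are
exponential in $N$.

Mori and Tanaka~\cite{MT} expressed these probabilities exactly by joint
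density evolution. For the binary erasure channel (BEC) their recursion
has four states, and Bastani Parizi and Telatar~\cite{PT} analyzed the
resulting correlations. For other channels the densities must be
quantized. Tal and Vardy~\cite{TV} showed how to quantize a single
synthetic channel so that the error has a known direction. Recent work
of Noghrei and Abdullah~\cite{NA} estimates the block error probability
by sampling the decoder's soft information.

Shuval and Tal~\cite{ST} extended the guarantee of~\cite{TV} to pairs,
and theirs is the only proof of this extension that we know. They
repeatedly replace the joint channel by a smaller one, and certify each
replacement by a degrading channel of a special form. To do so they
establish a double symmetry of joint synthetic channels. They then
symmetrize the joint channel, show that this degradation remains
harmless under later polarization, and factor the result. The
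factorization supports their \emph{upgrade-couple} transform and an
upgrading theorem for the first marginal. A different upgrading theorem
treats the second marginal.

Our proof retains their decoding criterion and the idea of the
upgrade-couple transform, but it never replaces a channel. It has three
steps.
\begin{enumerate}
\item Express the best joint probability of error through one
conditional distribution, the \emph{profile}
(Section~\ref{sec:decode}).
\item Observe that the law of the profile obeys a closed recursion under
polarization (Section~\ref{sec:polar}).
\item Append hints to the outputs so that only a few profiles can occur
(Section~\ref{sec:hints}).
\end{enumerate}
A decoder may ignore hints, so the outcome is a lower bound.

The tools are classical. Two of the hints come from the splitting lemma
of Blackwell~\cite{Blackwell} and Aumann and Maschler~\cite{AM}. The
remaining hint is the upgrade-couple transform, read as the construction
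behind the functional representation lemma~\cite[Appendix~B]{EK}. Laws
of posteriors were used to study single polarized channels by
Alsan~\cite{Alsan} and by Goela and Raginsky~\cite{GR}. Ordentlich and
Tal~\cite{OT} also construct upgrades on a common probability space,
using conditionally independent auxiliary variables. We prove the forms
of these facts that we need.

\section{Overview of the Proof}\label{sec:overview}
We first describe the single-channel upgrades on which the result is
built. The \emph{$D$-value} of a channel $(X,O)$ is $x=\E[X\mid O]$.
Given $O$, the ML decision is correct with probability $(1+|x|)/2$. The
$D$-value is a sufficient statistic, so channels with the same $D$-value
law are equivalent.

\begin{definition}[Splitting rule]
A \emph{splitting rule} is a Markov kernel $K(t|x)$, from a symmetric
set of $D$-values to a finite subset of $[-1,1]$, such that
\[
\sum_t t\,K(t|x)=x,\qquad K(-t|{-x})=K(t|x).
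\]
Its \emph{size} is the number of values taken by $|t|$.
\end{definition}

For example, one may split $x$ between its two neighbors in a symmetric
grid that contains $\pm1$.

Every upgrade of a BMS channel $(X,O)$ to a finite BMS channel
$(X,\tilde O)$, including those of~\cite{TV}, passes the $D$-value law
through a splitting rule. Indeed, being an upgrade means that the
channels can be coupled so that $X-\tilde O-O$ is a Markov chain. The
new $D$-value is then $t=\E[X\mid\tilde O,O]$, so $\E[t\mid x]=x$.
Average the law of $(x,t)$ with that of $(-x,-t)$, which changes neither
marginal, and let $K$ be the conditional law of $t$ given $x$.

Now fix $a<b$, with transform sequences $\alpha_1\cdots\alpha_n$ and
$\beta_1\cdots\beta_n$. Let $m$ be the first position at which these
differ, so that $(\alpha_m,\beta_m)=(-,+)$. For $0\le\ell\le n$, choose
any splitting rules $K_a^\ell$ and $K_b^\ell$ subject to the following.
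For $\ell<m$ they coincide and have size at most $\max\{A,B\}$. For
$\ell\ge m$ they have sizes at most $A$ and $B$, respectively.

Let $Q_a$ be the usual single-channel approximation of $W_a$: upgrade
$W$ by $K_a^0$, and then, for $\ell=1,\dots,n$, apply transform
$\alpha_\ell$ and upgrade by $K_a^\ell$. Define $Q_b$ in the same way.
The following theorem collects the guarantees that make up the main
result of~\cite[Sections~V--VII]{ST}.

\begin{theorem}[Shuval and Tal]\label{thm:main}
For every BMS channel $W$ and all $n,a,b$ and rules as above,
Algorithm~\ref{alg} maintains a table of at most $2AB^2$ probabilities
and returns a number $L_{a,b}$ with the following properties.
\begin{enumerate}
\item $L_{a,b}\le\Prob{\Err_a\cup\Err_b}$. In particular,
$L_{a,b}\le\PSC(W)$ whenever $a,b\in\mathcal A$.
\item $L_{a,b}$ is the least joint probability of error of separate
decoders for a joint channel whose marginals are equivalent to $Q_a$ and
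$Q_b$. In particular,
\[
L_{a,b}\ge\max\{\PML(Q_a),\PML(Q_b)\}.
\]
\item If $W$ is a BEC and all rules are the identity on $\{-1,0,1\}$,
then $L_{a,b}=\Prob{\Err_a\cup\Err_b}$.
\end{enumerate}
\end{theorem}

The second item says that the bound is never worse than the trivial
bound computed with the same upgrades. Sections~\ref{sec:decode}
to~\ref{sec:hints} contain four lemmas, and
Section~\ref{sec:procedure} deduces the theorem. The appendices, which
the proof does not use, check that $L_{a,b}$ is the very number computed
in~\cite{ST} and recover the statement made there for arbitrary proper
upgrades.

\subsection{Notation}
The bracket $[\,\cdot\,]$ around a statement is its indicator. As
subscripts, $\pm$ stand for $\pm1$. Every auxiliary draw uses fresh
randomness, and null events are ignored. The output of $W$ may be
continuous, but after the first splitting all $D$-values lie in finite
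sets.

\section{Decoding of Nested Channels}\label{sec:decode}
A \emph{joint channel} $J=(U,Y;V,Z)$ consists of two channels on one
probability space, the a-channel $(U,Y)$ and the b-channel $(V,Z)$. We
write $W_{a,b}$ for the joint channel formed by $W_a$ and $W_b$.
Following~\cite{ST}, the \emph{individual minimum joint probability of
error} is
\[
\PJ(J)=\inf_{\phi,\psi}\Prob{\phi(Y)\ne U\text{ or }\psi(Z)\ne V}.
\]
Randomized decoders do no better, since one can condition on their
coins. Thus, however ties are broken,
\begin{equation}\label{eq:relax}
\PJ(W_{a,b})\le\Prob{\Err_a\cup\Err_b}.
\end{equation}

\begin{definition}[Nested channel, profile]
The joint channel $J$ is \emph{nested} if $Z$ determines $(U,Y)$. Its
\emph{reliability} is $R=|\E[V\mid Z]|$. When $R$ takes finitely many
values, the \emph{profile} of the output $Y$ is
\[
\pi(u,r)=\Prob{U=u,\,R=r\mid Y}.
\]
The profile is a function of $Y$, and we call its distribution the
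\emph{profile law} of $J$.
\end{definition}

The next lemma is a form of~\cite[Theorem~1]{ST}.

\begin{lemma}\label{lem:decode}
If $J$ is nested, then
\begin{equation}\label{eq:value}
\PJ(J)=1-\E\max_u\sum_r\pi(u,r)\frac{1+r}{2}.
\end{equation}
This value is attained whenever $\psi$ is an ML decoder and $\phi$
selects a maximizing $u$.
\end{lemma}
\begin{IEEEproof}
The event $\phi(Y)=U$ is determined by $Z$. Given $Z$, the event
$\psi(Z)=V$ has probability at most $(1+R)/2$, with equality for an ML
decoder. So for a given $\phi$, the best probability that both decisions
are correct is $\E\sum_r\pi(\phi(Y),r)(1+r)/2$. Now maximize separately
for each value of $Y$.
\end{IEEEproof}

\section{Polarization of Nested Channels}\label{sec:polar}
Let $J'$ be an independent copy of $J$. Using this one copy
in~\eqref{eq:polar}, apply transform $\alpha$ to the a-channel and
transform $\beta$ to the b-channel. Call the result $J^{\alpha,\beta}$.

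If $(X,O)$ is the channel $W$, then applying the steps
$(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)$ to $(X,O;X,O)$ gives
$W_{a,b}$, up to relabeling of outputs. This restates the recursive
definition of the encoder~\cite{Arikan}, which feeds the independent
uniform vectors $(u_{2i-1}u_{2i})_i$ and $(u_{2i})_i$ to two encoders of
half the length.

Consider first a single channel. Given two outputs with $D$-values $x$
and $x'$, the inputs equal $(sv,v)$ with probability $(1+svx)(1+vx')/4$.
Hence the `$-$'-transform has $D$-value $xx'$. In the `$+$'-transform,
the product of the inputs equals $s$ with probability $(1+sxx')/2$, and
the $D$-value is then
\begin{equation}\label{eq:g}
g_s(x,x')=\frac{x'+sx}{1+sxx'}.
\end{equation}
We set $g_s=0$ when the denominator vanishes.

Changing the sign of $x$ or of $x'$ merely exchanges $s$ with $-s$, both
in $|g_s|$ and in its probability. So the law of the new absolute
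$D$-value depends only on $r=|x|$ and $r'=|x'|$. For the two transforms
it is
\begin{align*}
\kappa_-(t|r,r')&=[t=rr'],\\
\kappa_+(t|r,r')&=\sum_{s=\pm1}\frac{1+srr'}{2}\,
\bigl[t=|g_s(r,r')|\bigr].
\end{align*}

\begin{lemma}\label{lem:polar}
If $J$ is nested, then so is $J^{\alpha,\beta}$, and its profile law is
obtained as follows. Draw $\pi,\pi'$ independently from the profile law
of $J$, and put
\[
\Gamma(u,u',t)=\sum_{r,r'}\pi(u,r)\,\pi'(u',r')\,\kappa_\beta(t|r,r').
\]
If $\alpha=-$, the new profile is $(u,t)\mapsto\sum_v\Gamma(uv,v,t)$. If
$\alpha=+$, draw $s=\pm1$ with probability
$c_s=\sum_{u,t}\Gamma(su,u,t)$; the new profile is
$(u,t)\mapsto\Gamma(su,u,t)/c_s$.
\end{lemma}
\begin{IEEEproof}
The new b-output contains $(Z,Z')$, which determines
$(U,Y,R,U',Y',R')$. In particular, the new joint channel is nested.
Given $(Z,Z')$, the new reliability has law
$\kappa_\beta(\cdot|R,R')$. Therefore $\Gamma$ is the conditional law,
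given $(Y,Y')$, of $U$, $U'$ and the new reliability. For $\alpha=-$,
the new a-input is $UU'$. For $\alpha=+$, it is $U'$, and we condition
further on $UU'=s$.
\end{IEEEproof}

\section{Upgrading by Hints}\label{sec:hints}
A \emph{hint} is a new random variable that is appended to an output.
The variables already present are left as they are.

\subsection{A Hint for One Channel}
\begin{lemma}[Splitting]\label{lem:split}
Let $(X,O)$ have $D$-value $x$, and let $K$ be a splitting rule. One can
draw a hint $T$ from $(X,O)$ such that
\[
\Prob{T=t\mid O}=K(t|x),\qquad \E[X\mid O,T]=T.
\]
\end{lemma}
\begin{IEEEproof}
Draw $T=t$ with probability $K(t|x)(1+Xt)/(1+Xx)$. The denominator is
almost surely positive, and these numbers sum to $1$ because
$K(\cdot|x)$ has mean $x$. Then
\[
\Prob{X=u,\,T=t\mid O}=K(t|x)\frac{1+ut}{2},
\]
which gives both claims.
\end{IEEEproof}

\subsection{Three Hints for a Nested Channel}
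Our aim is to make every profile take the form
\[
\langle d,r_+,r_-\rangle:\quad
(u,r)\mapsto\frac{1+ud}{2}\,[r=r_u].
\]
Here the a-channel has $D$-value $d$, and the reliability is $r_+$ or
$r_-$ according to the value of $U$.

Fix splitting rules $K_a$ and $K_b$. A profile $\pi$ determines the
a-channel $D$-value $d=\sum_{u,r}u\,\pi(u,r)$. It also determines two
probability distributions $\nu_+,\nu_-$ through
\begin{equation}\label{eq:nu}
\frac{1+ud}{2}\,\nu_u(\rho)
=\sum_r\pi(u,r)\sum_{t:\,|t|=\rho}K_b(t|r).
\end{equation}
If $1+ud=0$, we put $\nu_u=\nu_{-u}$.

\begin{lemma}\label{lem:hints}
Hints can be appended to the outputs of a nested channel $J$ so that it
remains nested and the following hold.
\begin{enumerate}
\item The $D$-value laws of the a-channel and the b-channel are passed
through $K_a$ and $K_b$, respectively.
\item The new profile is $\langle T_a,R_+,R_-\rangle$. Given the old
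output $Y$, these three variables are independent, with laws
$K_a(\cdot|d)$, $\nu_+$ and $\nu_-$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\emph{First hint.} Apply Lemma~\ref{lem:split} to $(V,Z)$ with rule
$K_b$, and append the hint $T_b$ to the b-output only. The b-channel now
has $D$-value $T_b$. By the symmetry of $K_b$, the probability that
$|T_b|=\rho$ given $Z$ is $\sum_{|t|=\rho}K_b(t|R)$. Since $Z$
determines $(U,Y)$, expression~\eqref{eq:nu} equals
$\Prob{U=u,\,|T_b|=\rho\mid Y}$.

\emph{Second hint.} Set $R_U=|T_b|$, and draw a decoy $R_{-U}$ from
$\nu_{-U}$. Append the ordered pair $(R_+,R_-)$ to both outputs. Then
\begin{multline*}
\Prob{U=u,\,R_+=r_+,\,R_-=r_-\mid Y}\\
=\frac{1+ud}{2}\,\nu_+(r_+)\,\nu_-(r_-).
\end{multline*}
Thus $U,R_+,R_-$ are independent given $Y$, and the a-channel still has
$D$-value $d$.

\emph{Third hint.} Apply Lemma~\ref{lem:split} to $(U,(Y,R_+,R_-))$ with
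rule $K_a$, and append the hint $T_a$ to both outputs. Given
$(Y,R_+,R_-)$, it has law $K_a(\cdot|d)$, and it is the new a-channel
$D$-value.

The b-output received every hint, so the joint channel is still nested.
The second and third hints were generated from $(U,Y,T_b)$, which is a
function of $(Z,T_b)$. They are therefore independent of $V$ given
$(Z,T_b)$, and the b-channel $D$-value is still $T_b$. Hence the new
reliability is $|T_b|=R_U$, and both items follow.
\end{IEEEproof}

\section{Lower Bound Procedure}\label{sec:procedure}
\subsection{Two Synthetic Channels}
The procedure alternates the recursions of Lemmas~\ref{lem:polar}
and~\ref{lem:hints}.

\begin{algo}\label{alg}
The input is $W,n,a,b$ and the splitting rules.
\begin{enumerate}
\item Run the single-channel procedure up to and including the upgrade
by $K_a^{m-1}=K_b^{m-1}$. Let $x,x'$ be independent with the resulting
$D$-value law, and let $\mu$ be the law of the profile
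\[
\bigl\langle xx',\,|g_+(x,x')|,\,|g_-(x,x')|\bigr\rangle.
\]
\item For $\ell=m,\dots,n$:
\begin{enumerate}
\item if $\ell>m$, update $\mu$ by Lemma~\ref{lem:polar}, using
$(\alpha_\ell,\beta_\ell)$;
\item for each profile, compute $d$ and $\nu_\pm$ by~\eqref{eq:nu} with
$K_b=K_b^\ell$, and distribute its mass over the profiles
$\langle t,r_+,r_-\rangle$ with weights
$K_a^\ell(t|d)\,\nu_+(r_+)\,\nu_-(r_-)$.
\end{enumerate}
\item With $\langle d,r_+,r_-\rangle$ distributed according to $\mu$,
return
\[
L_{a,b}=1-\E\max_{u=\pm1}\frac{(1+ud)(1+r_u)}{4}.
\]
\end{enumerate}
\end{algo}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
After step 2b there are at most $2A$ values of $t$ and at most $B$
values of each of $r_+$ and $r_-$. So $\mu$ is a table of at most
$2AB^2$ probabilities. The profiles generated in steps 1 and 2a need not
be stored, since each can be passed directly to step 2b.

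Carry out the polar construction of $W_{a,b}$ with hints. At the start,
and after each step $\ell<m$, append the hint of Lemma~\ref{lem:split}
to the common output. After each step $\ell\ge m$, append the hints of
Lemma~\ref{lem:hints}. Use the prescribed rules throughout, and call the
final joint channel $J$.

Just after polarization step $m$ we have $U=XX'$, $Y=(O,O')$ and
$Z=(Y,U)$. This joint channel is nested, and by~\eqref{eq:g} its profile
law is the initial $\mu$. By Lemmas~\ref{lem:polar} and~\ref{lem:hints},
$\mu$ remains the profile law at every later stage.
Lemma~\ref{lem:decode} now gives $L_{a,b}=\PJ(J)$.

\emph{Item 1.} The transforms~\eqref{eq:polar} only concatenate outputs
and multiply inputs. So deleting all hints from each output of $J$
leaves exactly $W_{a,b}$. Every pair of decoders for $W_{a,b}$ can thus
be used on $J$, and by~\eqref{eq:relax},
\[
L_{a,b}=\PJ(J)\le\PJ(W_{a,b})\le\Prob{\Err_a\cup\Err_b}.
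\]

\emph{Item 2.} By Lemma~\ref{lem:split} and the first item of
Lemma~\ref{lem:hints}, the two $D$-value laws undergo exactly the
operations that define $Q_a$ and $Q_b$. Moreover, any pair of decoders
errs jointly at least as often as either one errs alone, hence at least
as often as either ML decoder.

\emph{Item 3.} For a BEC all $D$-values lie in $\{-1,0,1\}$. For such
values, $|xx'|=\min\{|x|,|x'|\}$, and $|g_s(x,x')|=\max\{|x|,|x'|\}$
whenever $s$ has positive probability. By induction from step $m$, the
reliability $R$ is a function of $Y$. With identity rules, $R_+=R_-=R$
and each splitting hint repeats a $D$-value. No hint tells its recipient
anything new, so $L_{a,b}=\PJ(W_{a,b})$. Finally, the sum
in~\eqref{eq:value} equals $(1+ud)(1+R)/4$, which every ML decision $u$
maximizes. By Lemma~\ref{lem:decode}, equality holds
in~\eqref{eq:relax}.
\end{IEEEproof}

\begin{remark}
Each round handles at most $2(2AB^2)^2$ profiles, at a cost of $O(AB^2)$
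each. Given the rules and the initial upgrade of $W$, the algorithm
takes $O(n(AB^2)^3)$ arithmetic operations.
\end{remark}

\subsection{More than Two Synthetic Channels}
The pairwise bounds combine as in~\cite[Section~VII-B]{ST}.

\begin{corollary}
Let $\mathcal S\subseteq\mathcal A$ have $M\ge2$ elements, and let
$p_a\ge\Prob{\Err_a}$ for $a\in\mathcal S$. Then
\[
\PSC(W)\ge\sum_{\substack{a,b\in\mathcal S\\ a<b}}L_{a,b}
-(M-2)\sum_{a\in\mathcal S}p_a.
\]
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:main},
$\Prob{\Err_a\cap\Err_b}\le\Prob{\Err_a}+\Prob{\Err_b}-L_{a,b}$.
Substitute this in~\eqref{eq:bonf}, noting that each index lies in $M-1$
pairs.
\end{IEEEproof}

Suitable numbers $p_a$ are supplied by the degrading procedure
of~\cite{TV}.

\section{A Numerical Example}
Let $W$ be a binary symmetric channel with crossover probability $0.2$.
Take $n=2$, $a=1$, $b=4$, and identity rules. The $D$-values of $W$ are
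$\pm3/5$. Up to exchanging $u$ with $-u$, the first step gives the
single profile $\langle 9/25,\,15/17,\,0\rangle$, which the hints do not
change. Up to the same exchange, the second step gives
\begin{gather*}
\pi(+1,\tfrac{255}{257})=0.4112,\qquad \pi(+1,0)=0.1536,\\
\pi(-1,\tfrac{15}{17})=0.4352.
\end{gather*}
Lemma~\ref{lem:decode} yields
$\PJ(W_{1,4})=1-\max\{0.4864,0.4096\}=0.5136$, in agreement
with~\cite[Example~2]{ST}.

The last round of hints reveals whether $R_+$ is $255/257$ or $0$, the
latter having probability $96/353$. This gives
\[
L_{1,4}=1-0.4096\Bigl(1+\frac{96}{353}\Bigr)\approx0.4790,
\]
against a trivial bound of $0.4352$. In general the last round of hints
may be skipped by evaluating~\eqref{eq:value} directly, which can only
improve the bound.

\section{Discussion and Outlook}
Two observations account for the brevity of the proof. First, the
outputs need not be small; only the set of profiles must be. We can
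therefore keep every output, and no degrading channel is needed to
recover what was discarded. Second, the b-channel enters both the
decoding formula and the recursion only through its reliability. This
follows by conditioning on the b-output, and it takes the place of
double symmetry, symmetrization and the factorization used in~\cite{ST}.

The symmetry of $W$ was used only to express single-channel upgrades as
splitting rules. Splitting on a symmetric grid is available for any
channel. Theorem~\ref{thm:main} therefore holds, with the same proof,
for every binary-input memoryless channel, provided that the probability
of error is averaged over uniform information and frozen bits. This
settles the uniform-input case of the extension to asymmetric channels
proposed in~\cite[Section~X]{ST}. We do not address shaped inputs, or
the conjecture made there that the union bound is asymptotically tight.

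\appendices
\section{Agreement with the Shuval--Tal Procedure}\label{app:same}
The joint channels in~\cite[Algorithm~1]{ST} are nested. By
Lemma~\ref{lem:decode}, that algorithm returns $L_{a,b}$ provided that
its operations act on the profile law as ours do. We check this, taking
as our rules those of the single-channel upgrades that it uses. Below,
$W_b(y,u,z|v)$ is the probability that $Y=y$, $U=u$ and the b-channel
has $D$-value $z$, given $V=v$. Omitting $v$ means averaging over it.
\begin{itemize}
\item \emph{Joint polarization} is covered by Lemma~\ref{lem:polar}.
Passing to the \emph{$D$-value representation} changes none of $U$, $Y$
and $R$.
\item \emph{Symmetrization} merges a-outputs $y,y'$ that satisfy
$W_b(y,u,z|v)=W_b(y',u,-z|{-v})$. Summing over $v$ and the sign of $z$
shows that $y$ and $y'$ have the same profile. The merged b-outputs have
the same $D$-value $z$. So the profile law is unchanged.
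\item The \emph{b-channel upgrade} starts from an upgrade $Q^*$ of the
marginal $W^*(z|v)$, with degrading channel $P^*$, and sets
\[
Q_b(y,u,t|v)=Q^*(t|v)\sum_z\frac{P^*(z|t)W_b(y,u,z)}{W^*(z)}.
\]
The new $D$-value is $t$. Averaging over $v$ gives
$\sum_zW_b(y,u,z)K_b(t|z)$, where $K_b(t|z)=Q^*(t)P^*(z|t)/W^*(z)$. So
the new profile is~\eqref{eq:nu}, as after our first hint.
\item The \emph{upgrade-couple transform} labels the a-output with
$(r_+,r_-)$ and multiplies the probability of $(y,u,t)$ by
$[\,|t|=r_u]\,\nu_{-u}(r_{-u})$. This is our second hint. A different
convention for $\nu_u$ when $1+ud=0$ has no effect on the profile.
\item The \emph{a-channel upgrade} performs the single-channel upgrade
within each class of outputs with fixed $(r_+,r_-)$. It thus passes $d$
through $K_a$, as our third hint does.
\end{itemize}
One may also use a different rule of size at most $A$ in each class. The
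third hint then uses a rule that depends on $(R_+,R_-)$, and the proofs
of the table size and of item~1 are unchanged.

\section{Arbitrary Proper Upgrades}
Let $J=(U,Y;V,Z)$ and $\tilde J=(U,\tilde Y;V,\tilde Z)$ be finite
nested channels. In~\cite{ST}, $\tilde J$ is called a \emph{proper
upgrade} of $J$ if $J$ can be simulated by drawing $Y$ from $\tilde Y$,
and then drawing the rest of $Z$ from $(\tilde Z,Y)$.

\begin{proposition}
Let $J^\tau$ be the result of applying a sequence $\tau$ of joint
polarization steps to a finite nested channel $J$. Let $Q$ result from
the same steps, interleaved with any number of symmetrizations and
proper upgrades. Then $\PJ(Q)\le\PJ(J^\tau)$.
\end{proposition}
\begin{IEEEproof}
It suffices to show that neither operation, applied to a nested channel
$J$, increases $\PJ(J^\sigma)$, where $\sigma$ is the sequence of
remaining steps. By Lemmas~\ref{lem:decode} and~\ref{lem:polar}, this
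number depends only on the profile law of $J$, which symmetrization
preserves (Appendix~\ref{app:same}).

For a proper upgrade, $\tilde Z$ determines $\tilde Y$. So there are
maps $f,h$ and an independent seed $\omega$ such that
$(U,f(\tilde Y,\omega);V,h(\tilde Z,\omega))$ has the law of $J$. Apply
these maps to each copy of $\tilde J$ inside $\tilde J^\sigma$, with
independent seeds. This lets any pair of decoders for $J^\sigma$ run on
$\tilde J^\sigma$ with the same joint probability of error. Some fixed
value of the seeds does at least as well.
\end{IEEEproof}

In particular, if $J^\tau=W_{a,b}$ and $a,b\in\mathcal A$, then
$\PJ(Q)\le\PSC(W)$ by~\eqref{eq:relax}.

\end{document}
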